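\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of the Br\'ezis--Oswald criterion]
{A Short Proof of the Br\'ezis--Oswald Criterion for Generators with
Compact Positivity-Improving Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
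Let $L$ generate a positive $C_0$-semigroup on $L^p$ and have compact
positivity-improving resolvent. Klimsiak proved that $-Lu=f(x,u)$ has a
strictly positive solution when the slopes of $f$ at zero and at infinity
satisfy
\[
\lambda_1(a_0)<0<\lambda_1(a_\infty),
\]
and that, for decreasing $f(x,y)/y$ and bounded $a_0$, the condition is
necessary and the solution is unique. His proof relies on right Markov
processes and stochastic calculus.

We give a short analytic proof of the whole theorem. It uses principal
eigenfunctions for bounded potentials, monotone iteration, and a form of
Kato's inequality that follows from the resolvent identity. The solution
we construct is the greatest one, so it depends monotonically on $f$.
\end{abstract}

\maketitle

\section{Introduction}

Br\'ezis and Oswald \cite{BO} showed that the solvability of a sublinear
Dirichlet problem $-\Delta u=f(x,u)$ in positive functions is decided by the
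signs of two principal eigenvalues, which come from linearizing $f$ at zero
and at infinity. Klimsiak \cite{K} recently extended this criterion to
operators with no symmetry and no smoothing properties. Our aim is to give
an elementary proof of his theorem.

Let $(E,\mathcal A,m)$ be a finite measure space and $1\le p<\infty$. We
consider
\begin{equation}\label{eq.main}
-Lu=f(x,u)\quad\text{in }E,
\end{equation}
where $L$ generates a positive $C_0$-semigroup on $L^p=L^p(E;m)$ and has
compact positivity-improving resolvent. As in \cite{K}, the spectral bound is
normalized by $s(L)<0$, and we put $R:=(-L)^{-1}$. The conditions (F1)--(F3)
imposed on $f$ in \cite{K}, and the weaker variant (F3$'$) of (F3), are
recalled in Section~\ref{sec.prelim}.

\subsection{Main results}
For $a\in L^\infty$ let $\lambda_1(a):=-s(L+a)$ be the principal eigenvalue
of $-L-a$. The slopes
\[
a_0(x):=\liminf_{y\to0^+}\frac{f(x,y)}{y},\qquad
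a_\infty(x):=\limsup_{y\to\infty}\frac{f(x,y)}{y}
\]
may be unbounded or infinite, and one sets
\[
\lambda_1(a_0):=\inf_{k\ge1}\lambda_1(a_0\wedge k),\qquad
\lambda_1(a_\infty):=\sup_{k\ge1}\lambda_1\bigl(a_\infty\vee(-k)\bigr).
\]
For measurable $g\ge0$ put $Rg:=\sup_nR(g\wedge n)$. By monotone convergence
this agrees with the extension by a kernel used in \cite{K}. A nonnegative
$u\in L^p$ is a \emph{solution} of \eqref{eq.main} if $Rf^-(\cdot,u)\in L^p$
and
\begin{equation}\label{eq.def}
u+Rf^-(\cdot,u)=Rf^+(\cdot,u).
\end{equation}

\begin{maintheorem}
Assume \textup{(F1)}, \textup{(F2)}, and either \textup{(F3)} or only
\textup{(F3$'$)}.
\begin{enumerate}
\item[\rm(i)] If
\begin{equation}\label{eq.spec}
\lambda_1(a_0)<0<\lambda_1(a_\infty),
\end{equation}
then \eqref{eq.main} has a strictly positive solution which dominates every
nonnegative solution.
\item[\rm(ii)] Let $a_0$ be bounded, and let $y\mapsto f(x,y)/y$ be
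non-increasing for a.e.\ $x$ and strictly decreasing for $x$ in a set of
positive measure. If \eqref{eq.main} has a strictly positive solution, then
it has only one, and \eqref{eq.spec} holds.
\end{enumerate}
\end{maintheorem}

This contains the main theorem of \cite{K}. It also gives the two supplements
proved there, namely existence under (F3$'$) and an order-preserving
selection of solutions (Corollary~\ref{cor.mon}). The existence of a greatest
solution, part (ii) under (F3$'$), and the removal of the assumption that $E$
is a Lusin space are by-products of the proof.

\subsection{Related literature}
The only earlier proof that we know in this generality is that of \cite{K},
to which we refer for a survey of results on particular operators. It reduces
the problem to the sub-Markovian case by a Doob transform and realizes the
resolvent by a right process. The It\^o--Meyer formula, a Deny-type
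compactness theorem and Schauder's theorem then yield a method of sub- and
supersolutions, which is applied to a two-parameter family of truncations.
Part (ii) uses, in addition, the spectral theory of Feynman--Kac semigroups
with unbounded potentials. None of these tools is needed below.

We use no result of \cite{K}, but we keep several of its ideas. These are the
ordering by supermedian functions behind Definition~\ref{def.weak}, a
vanishing positive perturbation of the equation, the use of Kato's inequality
to truncate solutions and to bound the tails of $f^-$, and, in part (ii), the
passage to a weak limit of eigenfunctions and to the maximum of two solutions.

In method we are closest to Arendt and Daners \cite{AD}, who treat logistic
equations for smoothing semigroups by positive operator theory and the
abstract Kato inequality of \cite{Ar}. Proposition~\ref{prop.kato} adapts the
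usual proof of that inequality to resolvents. Monotone iteration is classical;
see \cite{Am,AD2}. Monotone Lipschitz approximation as a way to extremal
solutions is familiar from backward stochastic equations \cite{LS}.
Lemma~\ref{lm.slide} combines the sliding argument with sets of small measure
of Berestycki and Nirenberg \cite{BN} with an abstract version of the strong
maximum principle for integrable potentials \cite{An,BP}.

\subsection{Proof strategy}
We approximate $f$ from above by functions $f_n$ for which $f_n(x,y)+ny$ is
non-decreasing in $y$. The inequality $\lambda_1(a_\infty)>0$ gives one upper
barrier for all $n$. Monotone iteration below this barrier produces solutions
$u_n$ that decrease in $n$, so they converge without any compactness argument.
No positive subsolution has to be constructed: if the limit were zero,
truncations of $u_n$ would be positive supersolutions for bounded potentials
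tending to $a_0\wedge k$, which is incompatible with $\lambda_1(a_0)<0$.

For part (ii), let $u$ be a strictly positive solution and $q=f(\cdot,u)/u$.
We show that every nonnegative subsolution of $-Lv=qv$ is a multiple of $u$.
This gives both uniqueness and $\lambda_1(a_\infty)>0$, and no operator with
an unbounded potential has to be defined.

\subsection{Organization of the paper}
Section~\ref{sec.prelim} fixes the hypotheses and recalls the linear theory.
Kato's inequality is proved in Section~\ref{sec.kato}. Parts (i) and (ii) of
the main theorem are proved in Sections~\ref{sec.ex} and~\ref{sec.un}.

\section{Preliminaries}\label{sec.prelim}

Relations between functions on $E$ hold $m$-a.e., and $u\gg0$ means that
$u(x)>0$ for a.e.\ $x$. We write $L^p_+$ for the positive cone of $L^p$,
$\|\cdot\|$ for its norm, $\langle u,v\rangle:=\int uv\,dm$, and $f(u)$ for
the function $x\mapsto f(x,u(x))$.

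\begin{hypothesis}
The operator $L$ generates a positive $C_0$-semigroup $(T_t)$ on $L^p$, and
$s(L)<0$. For $\alpha>s(L)$ the operator $R_\alpha:=(\alpha-L)^{-1}$ is
compact, and $R_\alpha g\gg0$ whenever $0\ne g\in L^p_+$.
\end{hypothesis}

A function $\psi\in L^p_+$ is \emph{supermedian} if
$\alpha R_\alpha\psi\le\psi$ for all $\alpha>0$, or equivalently if
$T_t\psi\le\psi$ for all $t\ge0$.

\begin{hypothesis}
The function $f:E\times[0,\infty)\to\mathbb R$ is measurable in $x$, and:
\begin{enumerate}
\item[(F1)] $f(x,y)\le h(x)+\lambda y$ for some $h\in L^p_+$ and
$\lambda\ge0$;
\item[(F2)] $f(x,\cdot)$ is continuous for every $x$;
\item[(F3$'$)] there are a supermedian $\psi\gg0$ and $C\ge0$ such that
$f(x,y)\ge-Cy$ for $0\le y\le\psi(x)$, and
$F_t:=\sup_{0\le y\le t\psi}f^-(\cdot,y)\in L^p$ for every $t>0$.
\end{enumerate}
\end{hypothesis}

Both hypotheses are in force from now on. The main theorem of \cite{K}
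assumes, in place of (F3$'$),
\begin{enumerate}
\item[(F3)] there is a supermedian $\psi\gg0$ such that for every $t>0$ and
some $C_t\ge0$ one has $f(x,y)\ge-C_ty$ for $0\le y\le t\psi(x)$.
\end{enumerate}
This implies (F3$'$), with $C=C_1$ and $F_t\le tC_t\psi$. Note that
$f(\cdot,0)\ge0$, $a_0\ge-C$ and $a_\infty\le\lambda$, so the truncated slopes
are bounded. By (F2), all suprema and infima over $y$ in this paper reduce to
countable ones and are therefore measurable.

The only spectral theory we quote is the following standard consequence of
the theorems of Krein--Rutman and de Pagter \cite{dP}; see, for example,
\cite[Sections 2 and 3]{AD}.

\begin{proposition}\label{prop.KR}
Let $a\in L^\infty$. Then $\lambda_1(a)$ is finite, and $(\alpha-L-a)^{-1}$ is
a positive operator for $\alpha>-\lambda_1(a)$. There are
$0\ll\phi_a\in\mathscr D(L)$ with $\|\phi_a\|=1$ and
$0\ll\phi_a^*\in\mathscr D(L^*)$ such that
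\[
-L\phi_a=(a+\lambda_1(a))\phi_a,\qquad
-L^*\phi_a^*=(a+\lambda_1(a))\phi_a^*.
\]
\end{proposition}

The next lemma is also known \cite[Section 3]{AD}. We include its short proof.

\begin{lemma}\label{lm.eig}
Let $a,b\in L^\infty$.
\begin{enumerate}
\item[\rm(i)] If $a\le b$ and $a\ne b$, then $\lambda_1(a)>\lambda_1(b)$.
\item[\rm(ii)] If $(b_n)$ is bounded in $L^\infty$ and $b_n\to b$ a.e., then
$\lambda_1(b_n)\to\lambda_1(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Computing $\langle-L\phi_a,\phi_b^*\rangle$ in two ways gives
\begin{equation}\label{eq.id}
\lambda_1(a)-\lambda_1(b)
=\frac{\langle(b-a)\phi_a,\phi_b^*\rangle}{\langle\phi_a,\phi_b^*\rangle}.
\end{equation}
This proves (i), and shows in (ii) that $(\lambda_1(b_n))$ is bounded. Hence
the functions $\phi_{b_n}=R\bigl((b_n+\lambda_1(b_n))\phi_{b_n}\bigr)$ lie in
a compact subset of $L^p$. Every subsequence thus has a further subsequence
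converging to some $\phi\ge0$ of norm one. Along it, the numerator in
\eqref{eq.id} with $a=b_n$ tends to $0$, and the denominator tends to
$\langle\phi,\phi_b^*\rangle>0$.
\end{proof}

Since $f(u)$ need not lie in $L^p$, we use the larger space
\[
X:=L^1(E;\nu),\qquad d\nu:=\phi_0^*\,dm .
\]
The measure $\nu$ is finite and equivalent to $m$, and $L^p$ embeds
continuously and densely in $X$. We have $\lambda_1(0)=-s(L)>0$ and
\begin{equation}\label{eq.mass}
\int R_\alpha g\,d\nu=\frac1{\alpha+\lambda_1(0)}\int g\,d\nu,
\qquad g\in L^p,\ \alpha\ge0.
\end{equation}
As $|R_\alpha g|\le R_\alpha|g|$, each $R_\alpha$ extends to a positive
operator on $X$ of norm at most $(\alpha+\lambda_1(0))^{-1}$. By density,
\eqref{eq.mass}, the resolvent identity, and the convergence
$\alpha R_\alpha g\to g$ as $\alpha\to\infty$ all hold in $X$. By monotone
convergence, $\sup_nR(g\wedge n)$ agrees with this extension for
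$0\le g\in X$, and has infinite $\nu$-integral for $0\le g\notin X$. Since
$f^+(u)\in L^p$ for $u\in L^p_+$, definition \eqref{eq.def} can be restated
as follows:
\begin{equation}\label{eq.sol}
u\in L^p_+\text{ solves \eqref{eq.main}}
\iff f(u)\in X\text{ and }u=Rf(u).
\end{equation}

\section{Kato's inequality}\label{sec.kato}

\begin{definition}\label{def.weak}
For $u,g\in X$ we write $-Lu\le g$ if
\[
u\le R_\alpha(g+\alpha u)\quad\text{for all }\alpha\ge0.
\]
We write $-Lu\ge g$ if the reverse inequalities hold, and $-Lu=g$ if both do.
\end{definition}

Since $R=R_\alpha+\alpha R_\alpha R$, the relation $-Lu=g$ is equivalent to
$u=Rg$, so it has its usual meaning when $g\in L^p$. The function $\psi$ of
(F3$'$) satisfies $-L\psi\ge0$. Inequalities $-Lu\le g$ may be added and
multiplied by positive constants, and $g$ may be replaced by any larger
element of $X$. They are preserved under norm limits and weak limits of
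$(u,g)$ in $X\times X$. Moreover,
\begin{gather}
u\ge0,\quad-Lu\le g\quad\Longrightarrow\quad\int g\,d\nu\ge0,\label{eq.int}\\
-Lu\ge g_1,\quad-Lu\le g_2\quad\Longrightarrow\quad g_1\le g_2.\label{eq.cons}
\end{gather}
For \eqref{eq.int}, take $\alpha=0$ and use \eqref{eq.mass}. For
\eqref{eq.cons}, let $\alpha\to\infty$ in $\alpha R_\alpha(g_2-g_1)\ge0$.

\begin{proposition}\label{prop.kato}
If $-Lu_1\le g_1$ and $-Lu_2\le g_2$, then
\[
-L(u_1\vee u_2)\le\one_{\{u_1>u_2\}}g_1+\one_{\{u_1\le u_2\}}g_2.
\]
In particular,
\begin{align}
-Lu\le g\quad&\Longrightarrow\quad-Lu^+\le\one_{\{u>0\}}g,\label{eq.K1}\\
-Lu\ge g\quad&\Longrightarrow\quad-L(u\wedge\psi)\ge\one_{\{u<\psi\}}g.
\label{eq.K2}
\end{align}
\end{proposition}

\begin{proof}
Put $w:=u_1\vee u_2$ and $A:=\{u_1>u_2\}$. Since $R_\alpha w\ge R_\alpha u_i$,
\[
w-\alpha R_\alpha w
\le\one_A(u_1-\alpha R_\alpha u_1)+\one_{A^c}(u_2-\alpha R_\alpha u_2)
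\le\one_AR_\alpha g_1+\one_{A^c}R_\alpha g_2.
\]
Fix $\beta\ge0$ and apply $\alpha R_\beta$. The resolvent identity reads
$R_\beta(I-\alpha R_\alpha)=R_\alpha(I-\beta R_\beta)$, so
\[
\alpha R_\alpha(w-\beta R_\beta w)
\le R_\beta\bigl(\one_A\,\alpha R_\alpha g_1+\one_{A^c}\,\alpha R_\alpha g_2\bigr).
\]
Letting $\alpha\to\infty$ gives
$w-\beta R_\beta w\le R_\beta(\one_Ag_1+\one_{A^c}g_2)$, as required. The two
special cases are $(u_1,u_2)=(u,0)$ and $(u_1,u_2)=(-u,-\psi)$, with $g_2=0$.
\end{proof}

\begin{lemma}\label{lm.test}
Let $b\in L^\infty$ and $0\ne w\in L^p_+$.
\begin{enumerate}
\item[\rm(i)] If $-Lw\le bw$, then $\lambda_1(b)\le0$.
\item[\rm(ii)] If $-Lw\ge bw$, then $\lambda_1(b)\ge0$ and $w\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha:=1+\|b\|_\infty+|\lambda_1(b)|$. Then
$\eta:=(\alpha-L^*)\phi_b^*=(\alpha+b+\lambda_1(b))\phi_b^*$ is nonnegative,
and
\[
\bigl\langle w-R_\alpha(bw+\alpha w),\eta\bigr\rangle
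=\lambda_1(b)\langle w,\phi_b^*\rangle.
\]
This gives the sign of $\lambda_1(b)$ in both cases. In (ii) we also have
$w\ge R_\alpha(bw+\alpha w)\ge R_\alpha w\gg0$.
\end{proof}

\section{Main result: existence}\label{sec.ex}

We call $v\in L^p_+$ a \emph{subsolution} of \eqref{eq.main} if $f(v)\in X$
and $-Lv\le f(v)$. By \eqref{eq.sol}, every nonnegative solution is a
subsolution.

\begin{theorem}\label{th.ex}
If \eqref{eq.spec} holds, then \eqref{eq.main} has a solution $u_f\gg0$ such
that $v\le u_f$ for every subsolution $v$.
\end{theorem}

\begin{proof}
By \eqref{eq.spec} and Lemma~\ref{lm.eig}(i), we may fix an integer $k\ge1$
with
\[
\lambda_1(a_0\wedge k)<0<\lambda_1\bigl(a_\infty\vee(-k)\bigr).
\]

{\bf Step 1. An upper barrier.} For $j\ge1$ let
\[
c_j(x):=(-k)\vee\sup_{y\ge j(1+h(x))}\frac{f(x,y)}y .
\]
Then $-k\le c_j\le\lambda+1$ by (F1), and $c_j\downarrow a_\infty\vee(-k)$. By
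Lemma~\ref{lm.eig}(ii) we can fix $j$ such that $c:=c_j$ satisfies
$\lambda_1(c)>0$. With $H:=1+h+j(\lambda+k)(1+h)\in L^p_+$ we have
\begin{equation}\label{eq.maj}
f(x,y)+1\le H(x)+c(x)y,\qquad y\ge0.
\end{equation}
Indeed, this follows from the definition of $c$ if $y\ge j(1+h(x))$, and from
(F1) and $c\ge-k$ otherwise. Put $\bar u:=(-L-c)^{-1}H$. Then $\bar u\ge0$ by
Proposition~\ref{prop.KR}, and $-L\bar u=H+c\bar u$.

\smallskip
{\bf Step 2. A decreasing sequence of approximate solutions.} For integers
$n\ge k$ define
\[
f_n(x,y):=\frac1n+\max_{0\le z\le y}\bigl(f(x,z)-n(y-z)\bigr).
\]
These functions have three properties:
\begin{enumerate}
\item[(a)] $y\mapsto f_n(x,y)+ny$ is continuous, non-decreasing, and at least
$1/n$;
\item[(b)] $f(x,y)\le f_{n+1}(x,y)\le f_n(x,y)\le H(x)+c(x)y$;
\item[(c)] $f_n(x,y_n)\to f(x,y)$ whenever $y_n\to y$ in $[0,\infty)$.
\end{enumerate}
Property (a) holds because $f_n(x,y)+ny=\frac1n+\max_{z\le y}(f(x,z)+nz)$ and
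$f(x,0)\ge0$. The last inequality in (b) follows from \eqref{eq.maj} and
$c+n\ge0$, and the others are immediate. For (c), let $z_n$ be a maximizer in
the definition of $f_n(x,y_n)$. Then
$0\le n(y_n-z_n)\le f(x,z_n)-f(x,y_n)$, which is bounded in $n$, so
$z_n\to y$. Now use $f(x,y_n)\le f_n(x,y_n)\le\frac1n+f(x,z_n)$.

By (a), (b) and the identity $\bar u=R_n(H+c\bar u+n\bar u)$, the map
\[
\Phi_n(v):=R_n\bigl(f_n(v)+nv\bigr)
\]
is order preserving and sends the order interval $[0,\bar u]$ into itself.
The iterates $\Phi_n^i(\bar u)$ therefore decrease, as $i\to\infty$, to some
$u_n\in[0,\bar u]$. By dominated convergence $u_n=\Phi_n(u_n)$. Thus
$u_n\in\mathscr D(L)$,
\[
-Lu_n=f_n(u_n),\qquad u_n\ge R_n(1/n)\gg0.
\]
Moreover,
\begin{equation}\label{eq.comp}
0\le v\le\bar u,\quad-Lv\le f_n(v)\quad\Longrightarrow\quad v\le u_n.
\end{equation}
Indeed, Definition~\ref{def.weak} with $\alpha=n$ gives $v\le\Phi_n(v)$, and
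hence $v\le\Phi_n^i(\bar u)$ for all $i$. By (b), \eqref{eq.comp} applies to
$v=u_{n+1}$. So $u_n$ decreases, a.e.\ and in $L^p$, to some $u\in[0,\bar u]$.

\smallskip
{\bf Step 3. The limit is a solution.} Put $g_n:=f_n(u_n)$ and
$G:=H+|c|\bar u\in L^p$. By (b) and (c), $g_n^+\le G$ and $g_n\to f(u)$ a.e.
For $t>0$ we have $-L(u_n-t\psi)\le g_n$. Hence \eqref{eq.K1} and
\eqref{eq.int} give $\int_{\{u_n>t\psi\}}g_n\,d\nu\ge0$, and so
\[
\int_{\{u_n>t\psi\}}g_n^-\,d\nu
\le\int_{\{u_n>t\psi\}}g_n^+\,d\nu
\le\int_{\{\bar u>t\psi\}}G\,d\nu .
\]
The last integral does not depend on $n$ and tends to $0$ as $t\to\infty$. On
$\{u_n\le t\psi\}$ we have $|g_n|\le G+F_t$, because $f_n\ge f$. Therefore
$(g_n)$ is uniformly integrable with respect to $\nu$. By Vitali's theorem,
$f(u)\in X$ and $g_n\to f(u)$ in $X$. Passing to the limit in $u_n=Rg_n$ gives
$u=Rf(u)$, so $u$ is a solution by \eqref{eq.sol}.

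\smallskip
{\bf Step 4. The limit is strictly positive.} Let
\[
b_n:=\min\Bigl\{a_0\wedge k,\ \one_{\{u_n<\psi\}}\frac{f(u_n)}{u_n}\Bigr\},
\]
so that $-C\le b_n\le k$. By \eqref{eq.K2} and (b),
\[
-L(u_n\wedge\psi)\ge\one_{\{u_n<\psi\}}f(u_n)\ge b_n\,(u_n\wedge\psi).
\]
Hence $\lambda_1(b_n)\ge0$ by Lemma~\ref{lm.test}(ii). If $u=0$, then
$b_n\to a_0\wedge k$ a.e.\ by the definition of $a_0$. Lemma~\ref{lm.eig}(ii)
then gives $\lambda_1(a_0\wedge k)\ge0$, contrary to the choice of $k$. Thus
$u\ne0$. By \eqref{eq.K2} again,
\[
-L(u\wedge\psi)\ge\one_{\{u<\psi\}}f(u)\ge-C\,(u\wedge\psi),
\]
and Lemma~\ref{lm.test}(ii) shows that $u\ge u\wedge\psi\gg0$.

\smallskip
{\bf Step 5. Maximality.} Let $v$ be a subsolution. By \eqref{eq.maj},
$-L(v-\bar u)\le c(v-\bar u)$, so $w:=(v-\bar u)^+$ satisfies $-Lw\le cw$ by
\eqref{eq.K1}. Since $\lambda_1(c)>0$, Lemma~\ref{lm.test}(i) forces $w=0$.
Now (b) and \eqref{eq.comp} give $v\le u_n$ for all $n$. Hence $v\le u$, and
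we take $u_f:=u$.
\end{proof}

\begin{corollary}\label{cor.mon}
If $f\le\tilde f$ and both functions satisfy the assumptions of
Theorem~\ref{th.ex}, possibly with different $\psi$, then
$u_f\le u_{\tilde f}$.
\end{corollary}

\begin{proof}
We have $\tilde f(u_f)\ge f(u_f)\in X$ and $\tilde f^+(u_f)\in L^p$. So
$\tilde f(u_f)\in X$, and $u_f$ is a subsolution for $\tilde f$.
\end{proof}

\section{Necessity and uniqueness}\label{sec.un}

In this section $a_0$ is bounded, and $y\mapsto f(x,y)/y$ is non-increasing
for a.e.\ $x$ and strictly decreasing for $x\in B$, where $m(B)>0$. We assume
that \eqref{eq.main} has a solution $u\gg0$, and put $q:=f(u)/u$ and
$\Lambda:=\|a_0\|_\infty$. Then $qu\in X$, $-Lu=qu$, and
\begin{equation}\label{eq.q}
a_\infty\le q\le a_0\le\Lambda\quad\text{on }E,\qquad
a_\infty<q<a_0\quad\text{on }B.
\end{equation}

\begin{lemma}\label{lm.slide}
Let $0\ne v\in L^p_+$ and $g\in X$ satisfy $-Lv\le g$ and $g\le qv$. Then
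$v=\tau u$ for a constant $\tau>0$, and $g=qv$.
\end{lemma}

\begin{proof}
Let $\tau:=\operatorname{ess\,sup}(v/u)\in(0,\infty]$. We first show that
$A:=\{v/u=\tau\}$ has positive measure. Choose $0<t_n<\tau$ with
$t_n\uparrow\tau$, and put $A_n:=\{v>t_nu\}$ and $w_n:=(v-t_nu)^+\ne0$. By
\eqref{eq.K1} and \eqref{eq.q},
\[
-Lw_n\le\one_{A_n}(g-t_nqu)\le\Lambda\one_{A_n}w_n .
\]
So $\lambda_1(\Lambda\one_{A_n})\le0$ by Lemma~\ref{lm.test}(i). As
$\one_{A_n}\to\one_A$ a.e., Lemma~\ref{lm.eig}(ii) gives
$\lambda_1(\Lambda\one_A)\le0<\lambda_1(0)$. Hence $m(A)>0$, and in particular
$\tau<\infty$.

The function $w:=\tau u-v$ vanishes on $A$, and $0\le w\le\tau u$. Thus
$qw\in X$ and $-Lw\ge\tau qu-g\ge qw$. Applying \eqref{eq.K2} to $nw$ we get
\begin{equation}\label{eq.smp}
-L(nw\wedge\psi)\ge\one_{\{nw<\psi\}}\,nqw .
\end{equation}
The modulus of the right-hand side is at most $\one_{\{0<nw<\psi\}}|q|\psi$,
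which tends to $0$ a.e. Also $|q|\psi\in X$, since $-C\le q\le\Lambda$ on
$\{u\le\psi\}$ and $|q|\psi\le|f(u)|$ on $\{u>\psi\}$. By dominated
convergence we may let $n\to\infty$ in \eqref{eq.smp}, which gives
\[
-L\bigl(\one_{\{w>0\}}\psi\bigr)\ge0.
\]
The function $\one_{\{w>0\}}\psi$ vanishes on $A$, so it is zero by
Lemma~\ref{lm.test}(ii) with $b=0$. Hence $v=\tau u$. Then $-Lv=qv$, and
\eqref{eq.cons} gives $qv\le g$.
\end{proof}

\begin{theorem}\label{th.nec}
Under the assumptions of this section, \eqref{eq.spec} holds.
\end{theorem}

\begin{proof}
The function $b:=q\vee(a_0-1)$ is bounded, and $-Lu\le bu$. By \eqref{eq.q},
$b\le a_0$, with strict inequality on $B$. Lemmas~\ref{lm.eig}(i)
and~\ref{lm.test}(i) give $\lambda_1(a_0)<\lambda_1(b)\le0$.

Put $a^k:=a_\infty\vee(-k)$, and suppose that $\lambda_1(a^k)\le0$ for every
$k$. The normalized eigenfunctions $v_k:=\phi_{a^k}$ then satisfy
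\begin{equation}\label{eq.vk}
-Lv_k\le a^jv_k\le\Lambda v_k,\qquad k\ge j,
\end{equation}
and so $0\le v_k\le\Lambda Rv_k$. A subsequence of $(v_k)$ converges weakly in
$L^p$ to some $v\ge0$. For $p>1$ this follows from reflexivity. For $p=1$ it
follows from the Dunford--Pettis theorem, because $(Rv_k)$ is relatively
compact and hence $(v_k)$ is uniformly integrable. Since $R$ is compact,
$\Lambda\|Rv\|=\lim\Lambda\|Rv_k\|\ge1$ along this subsequence, so $v\ne0$.

Passing to the weak limit in \eqref{eq.vk} gives $-Lv\le a^jv$ for every $j$.
The functions $a^jv$ decrease in $j$, and their $\nu$-integrals are
nonnegative by \eqref{eq.int}. By monotone convergence they tend in $X$ to
$g:=a_\infty v$, understood as $0$ where $v=0$. Thus $-Lv\le g$ and $g\le qv$.
Lemma~\ref{lm.slide} gives $v\gg0$ and $a_\infty v=qv$, which contradicts
\eqref{eq.q} on $B$. Hence $\lambda_1(a_\infty)>0$.
\end{proof}

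\begin{theorem}\label{th.un}
Under the assumptions of this section, $u$ is the only strictly positive
solution of \eqref{eq.main}.
\end{theorem}

\begin{proof}
Let $\tilde u\gg0$ be a solution and put $v:=u\vee\tilde u$. By
Proposition~\ref{prop.kato}, $f(v)\in X$ and $-Lv\le f(v)$. Since $v\ge u$, we
have $f(v)\le qv$. By Lemma~\ref{lm.slide}, $v=\tau u$ and
$f(\tau u)/(\tau u)=f(u)/u$. Strict monotonicity on $B$ forces $\tau=1$, that
is, $\tilde u\le u$. Exchanging the roles of $u$ and $\tilde u$ gives
$\tilde u=u$.
\end{proof}

Theorems~\ref{th.ex}, \ref{th.nec} and~\ref{th.un} together prove the main
theorem.

\end{document}
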